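# Quantum vertex algebras by generators

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction. Notation.
2. Singular rings.
3. A free object.
4. Construction of vertex algebras.
5. Open problems.

## 1. Introduction.

This paper gives a short proof of Borcherds's construction of vertex algebras from bicharacters [B, theorem 4.2]. His theorem starts with a bialgebra $H$ of symmetries of spacetime, a commutative cocommutative bialgebra $M$, and a bicharacter $r$ of $M$ whose values may have singularities. It says that a certain object $T_*(H(M))$, with its product twisted by $r$, is a vertex algebra if $r$ is symmetric and a quantum vertex algebra if $r$ is invertible. We show that this object is free, after which the theorem is no harder than its analogue for group rings.

If $r$ is a bicharacter of an abelian group, the product $a\circ b=r(a,b)ab$ is associative because both ways of multiplying three elements give $r(a,b)r(a,c)r(b,c)abc$. We only have to check this for group elements, as they form a basis of the group ring. The proof in [B] enlarges the scope of this calculation in stages. It makes $H(M)$ into a bialgebra (lemma 2.10), extends $r$ to $H(M)$ one variable at a time (lemmas 2.14 and 2.15), extends it again to $T_*(H(M))$ (lemma 4.1), and then transfers a general twisting lemma (lemma 2.6) to a category with two different tensor products.

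We look for a basis instead. The ring $H(M)$ is usually not generated by $M$ as an $H$-module. However, when fields in any number of variables are taken together, they are freely generated by the tensor powers of $M$. So multilinear maps can be defined, and identities checked, on these tensor powers. The product, the $R$-matrix and the extension of $r$ are then each given by one formula in which $H$ does not occur, and all their compatibilities with $H$ are automatic. The axioms are verified without the coproduct of $H(M)$ and without extending $r$ to $H(M)$. These enter only at the end, to recognize our product as the one in [B].

Section 2 contains the definitions needed to state the theorem. Section 3 proves freeness (lemma 3.4), and section 4 deduces the theorem (theorem 4.1). We use the definitions of [B] but none of its lemmas. Section 5 has two questions.

The theorem, and the formulas for the product and the $R$-matrix, are due to Borcherds. Yanagida [Y] reviews the proof along the original lines, and Cliff [C] describes the lattice case. Patnaik [Pa] also has an account of the construction, which I have not been able to compare with this one. Anguelova and Bergvelt [A-B] adapt the formulas to another definition of quantum vertex algebra. Twisted products of this kind go back to Sweedler [S]; see [B-F-F-O]. The ring $H(M)$ is a commutative version of the Sweedler product of [A-J]. Our presentation of it is a tensor product of functors on finite sets, a device familiar from higher Hochschild homology [Pi]. Convention 2.1 is a standard use of the fact that cocommutative coalgebras form a cartesian category [F]. What seems to be new is lemma 3.4 and its use in the proof.

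**Notation.**

- $A$: A cocomplete symmetric tensor category whose tensor product preserves colimits in each variable. It need not be additive.
- $H$: A cocommutative bialgebra in $A$.
- $M$: A commutative cocommutative bialgebra in $A$.
- $H^I$, $M^I$: Tensor powers indexed by a finite set $I$.
- $I:J$: A disjoint union in which $I$ and $J$ are inequivalent.
- $S$: The ring of singular functions (definition 2.2).
- $\odot$: The singular tensor product (definition 2.3).
- $F$, $V$: The object $T_*(H(M))$, before and after extending scalars to $S$.

## 2. Singular rings.

**Convention 2.1.** We write morphisms of $A$ as formulas. A formula in variables $u\in U$, $w\in W,\ldots$ denotes a morphism with source $U\otimes W\otimes\cdots$, and normally uses each variable once. A variable in a cocommutative coalgebra $C$ may be used any number $n\ge0$ of times. This means that we apply the iterated coproduct $C\to C^{\otimes n}$ (the counit if $n=0$) and use one factor for each occurrence. For example, $r(a,b)ab$ means $\sum r(a',b')a''b''$.

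By coassociativity and cocommutativity it does not matter which factor goes where, and any part of a formula can be replaced by an equal one. We can substitute a coalgebra map for a repeated variable, because such maps commute with iterated coproducts. We make no other substitutions for repeated variables. So we can calculate as though these variables were group-like.

A map $r$ from a product of two cocommutative bialgebras to a commutative algebra is *bimultiplicative* if
$$r(ab,c)=r(a,c)r(b,c),\qquad r(a,bc)=r(a,b)r(a,c),\qquad r(1,a)=r(a,1)=1.$$
If both bialgebras are $M$ it is called a *bicharacter* of $M$. It is *invertible* if there is a bicharacter $r^{-1}$ with $r(a,b)r^{-1}(a,b)=1$.

Let $Fin^{\not\equiv}$ be the category of finite sets with an equivalence relation, whose morphisms send inequivalent elements to inequivalent elements. We identify $I:J$ with $J:I$. Let $Fin$ be the full subcategory of sets whose elements are all equivalent. Any function out of an object of $Fin$ is a morphism. In particular this holds for the identity function $\bar I\to I$, where $\bar I\in Fin$ is the underlying set of $I$.

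A function $f:I\to J$ induces two bialgebra maps. The map $f^*:H^J\to H^I$ takes $(h_j)$ to $(h_{f(i)})$, and $f_*:M^I\to M^J$ multiplies together the factors in each fiber of $f$. These give the functors called $T=T^*(H)$ and $T_*(M)$ in [B].

**Definition 2.2.** A *$T$-module* is a functor $W:Fin^{\not\equiv}\to A$ with an action of $H^I$ on each $W(I)$, such that
$$f_*(f^*(g)w)=g\,f_*(w)\qquad(f:I\to J,\ g\in H^J,\ w\in W(I)).\tag{1}$$
We fix a commutative ring $S$ among $T$-modules. So $S$ is a $T$-module and a functor to commutative algebras, with $g(st)=(gs)(gt)$ and $g1=1$. An *$S$-module* is a $T$-module $W$ with a natural action of $S(I)$ on $W(I)$ such that $g(sw)=(gs)(gw)$.

The $S$-modules form the category $Fun(Fin^{\not\equiv},A,T^*(H),S)$ of [B]. We regard elements of $S(I)$ as elements of $S(I:J)$ by means of the inclusion of $I$.

An $S$-module defined only on $Fin$ is extended to $Fin^{\not\equiv}$ by $W(I)=S(I)\otimes_{S(\bar I)}W(\bar I)$. (The formula printed in [B] tensors over $S(I_1)\otimes S(I_2)\otimes\cdots$, where the $I_t$ are the equivalence classes. This is the same when these rings generate $S(\bar I)$. In general one has to tensor over $S(\bar I)$ for the map $W(\bar I)\to W(I)$ to be linear.)

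**Definition 2.3.** A *singular multilinear map* from $S$-modules $W_1,\ldots,W_n$ to an $S$-module $W$ is a family of maps
$$W_1(I_1)\otimes\cdots\otimes W_n(I_n)\to W(I_1:\cdots:I_n)$$
which is natural in each $I_t$ and commutes with the actions of each $S(I_t)$ and $H^{I_t}$. The universal such map is written $w_1\odot\cdots\odot w_n$, and its target is the *singular tensor product* $W_1\odot\cdots\odot W_n$.

This is a form of Day convolution, and is a symmetric tensor product with unit $S$. It is part of the setting in which the theorem is stated, and we use only its universal property.

**Definition 2.4.** A *singular ring* is a ring $W$ for the tensor product $\odot$. Write $m$ for its product and $\tau$ for the symmetry of $W\odot W$. It is *braided* if it has a morphism $R:W\odot W\to W\odot W$ such that

1. $R(1\odot w)=1\odot w$ and $R(w\odot1)=w\odot1$,
2. $Rm_{23}=m_{23}R_{12}R_{13}$ and $Rm_{12}=m_{12}R_{23}R_{13}$,
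3. $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$,
4. $mR=m\tau$.

The subscripts indicate factors of $W\odot W\odot W$. An *$(A,H,S)$ vertex algebra* is a commutative singular ring whose underlying $S$-module is extended from $Fin$. A *quantum $(A,H,S)$ vertex algebra* is defined in the same way with "braided" in place of "commutative".

## 3. A free object.

By definition $H(M)$ is the universal commutative algebra with a map $H\otimes M\to H(M)$, written $h(a)$, such that $h(ab)=h(a)h(b)$ and $h(1)=1$. The action of $H$ on it is determined by $g(h(a))=(gh)(a)$ and $g(xy)=(gx)(gy)$. Its coproduct is the homomorphism with $\Delta(h(a))=h(a)\otimes h(a)$. We construct all this, for all the tensor powers $T_*(H(M))(I)=H(M)^I$ at once.

**Definition 3.1.** For $I\in Fin^{\not\equiv}$, let $F(I)$ be the object of $A$ generated by *symbols* $[f,h,a]$, where $K\in Fin$, $f:K\to I$, $h\in H^K$ and $a\in M^K$, subject to the relations
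$$[fu,u^*h,a]=[f,h,u_*a]\qquad(u:L\to K\text{ in }Fin,\ h\in H^K,\ a\in M^L).\tag{2}$$

In other words, we take the coproduct of the objects $H^K\otimes M^K$ over all $f:K\to I$, with $K$ in a skeleton of $Fin$, and coequalize the pairs of maps (2). As $\otimes$ preserves colimits, a map out of a tensor product with a factor $F(I)$ is the same thing as a formula in symbols that respects (2).

**Example 3.2.** Take $H=\mathbf C[D]$ with $D$ primitive, $M=\mathbf C[\phi]$, and $f$ the map from two points to one. The symbol $[f,D\otimes D^2,\phi\otimes\phi]$ stands for $(D\phi)(D^2\phi)$: we differentiate $\phi(x_1)\phi(x_2)$ and then put $x_1=x_2$. Relation (2) is the Leibniz rule.

**Lemma 3.3.** *The algebra $H(M)$ exists, and $F=T_*(H(M))$. The product, functoriality, action and coproduct are given by*
$$\begin{aligned}
[f,h,a]\,[f',h',a']&=[f\sqcup f',(h,h'),(a,a')],& p_*[f,h,a]&=[pf,h,a],\\
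g[f,h,a]&=[f,f^*(g)h,a],& \Delta[f,h,a]&=[f,h,a]\otimes[f,h,a].
\end{aligned}$$

Proof. These formulas respect (2), since $u^*$ and $u_*$ are bialgebra maps. The first makes $F(I)$ a commutative algebra, because (2) lets us relabel $K$. The unit is the symbol with $K$ empty. This algebra is generated by the symbols $h(a)_i=[i,h,a]$ in which $K$ is one point mapping to $i\in I$. Applying (2) with $K$ a point and $L$ of size 2 or 0 gives
$$h(ab)_i=h(a)_i\,h(b)_i,\qquad h(1)_i=1.$$

Suppose that maps $\psi_i:H\otimes M\to Y$ to a commutative algebra satisfy these two identities. Then
$$[f,h,a]\mapsto\prod_{k\in K}\psi_{f(k)}(h_k,a_k)$$
respects (2), as we see by expanding the products in $u_*a$. It is the unique homomorphism taking $h(a)_i$ to $\psi_i(h,a)$. Hence $F(I)$ is $H(M)$ when $I$ is a point. In general it is the coproduct of $I$ copies of $H(M)$ among commutative algebras, which is $H(M)^I$.

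The other three formulas are multiplicative and take the required values on the elements $h(a)_i$. They make $F(I)$ an $H^I$-module and a cocommutative bialgebra, with the symbols group-like, and (1) holds because $f^*p^*=(pf)^*$. This completes the proof of lemma 3.3.

We put $V(I)=S(I)\otimes F(I)$, with $H^I$ acting diagonally. This is $T_*(H(M))$ made into an $S$-module by extension of scalars. It is extended from $Fin$, since $F(I)=F(\bar I)$.

For $a\in M^I$ we also write $a$ for $[\bar I\to I,1,a]\in V(I)$, and we call these elements *generators*. By (2), $p_*a$ means the same in $V$ as in $T_*(M)$. By lemma 3.3,
$$[f,h,a]=f_*(ha).\tag{3}$$

**Lemma 3.4.** *Let $W$ be an $S$-module. Every family of maps*
$$\varphi:M^{I_1}\otimes\cdots\otimes M^{I_n}\to W(I_1:\cdots:I_n)$$
*that is natural in $I_1,\ldots,I_n$ extends uniquely to a singular multilinear map $\Phi$ from $V,\ldots,V$ to $W$.*

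Proof. By (3), an extension must satisfy
$$\Phi\big(s_1[f_1,h_1,a_1],\ldots,s_n[f_n,h_n,a_n]\big)=s\,f_*(h\,\varphi(a)),\tag{4}$$
where $s=s_1\cdots s_n$, $f=f_1:\cdots:f_n$, $h=(h_1,\ldots,h_n)$ and $a=(a_1,\ldots,a_n)$. This gives uniqueness.

The right side respects (2) in each variable, because (1) and the naturality of $\varphi$ give
$$(fu)_*(u^*(h)\varphi(a))=f_*(h\,u_*\varphi(a))=f_*(h\,\varphi(u_*a)).$$
So (4) defines a map $\Phi$. It is visibly $S$-linear, and it is natural since $p_*(s\,f_*w)=(p_*s)\,(pf)_*w$. It commutes with $g\in H^{I_1:\cdots:I_n}$, since by (1)
$$(gs)\,f_*(f^*(g)h\,\varphi(a))=(gs)\big(g\,f_*(h\,\varphi(a))\big)=g\big(s\,f_*(h\,\varphi(a))\big).$$
Finally $\Phi$ extends $\varphi$, by the naturality of $\varphi$ for the maps $\bar I_t\to I_t$. This completes the proof of lemma 3.4.

## 4. Construction of vertex algebras.

For $x\in F(I)$ and $y\in F(J)$, write $xy\in F(I:J)$ for the product of their images. If $a\in M^I$ and $b\in M^J$ are generators then so is $ab$, as it is just $a\otimes b\in M^{I:J}$.

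A *singular bicharacter* of $V$ is a singular bilinear map $r$ from $V,V$ to $S$ whose restrictions $F(I)\otimes F(J)\to S(I:J)$ are bimultiplicative. The *twisting* of $V$ by $r$ is $V$ with the product $x\circ y=r(x,y)xy$, extended $S$-bilinearly.

For $i\in I$ and $j\in J$, let $\iota_{ij}:S(1:2)\to S(I:J)$ be induced by $1\mapsto i$, $2\mapsto j$. An $S(1:2)$-valued bicharacter $r$ of $M$ is *symmetric* if exchanging the points 1 and 2 takes $r(a,b)$ to $r(b,a)$. This is the sense in which the word is used in [B, example 4.4].

**Theorem 4.1** (Borcherds). *Let $H$ be a cocommutative bialgebra in $A$, let $S$ be a commutative ring among $T^*(H)$-modules on $Fin^{\not\equiv}$, and let $M$ be a commutative cocommutative bialgebra in $A$. Every $S(1:2)$-valued bicharacter $r$ of $M$ extends uniquely to a singular bicharacter of $V=S\otimes T_*(H(M))$, and the twisting of $V$ by it is a singular ring. This ring is an $(A,H,S)$ vertex algebra if $r$ is symmetric, and a quantum $(A,H,S)$ vertex algebra if $r$ is invertible.*

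Proof. For generators $a\in M^I$ and $b\in M^J$, put
$$r(a,b)=\prod_{i\in I}\prod_{j\in J}\iota_{ij}\,r(a_i,b_j)\in S(I:J).\tag{5}$$
This is natural in $I$ and $J$, because the bicharacter identities expand $r(u_*a,v_*b)$ into $\prod\iota_{u(i)v(j)}r(a_i,b_j)=(u:v)_*r(a,b)$. It equals 1 if $I$ or $J$ is empty. Splitting the range of the product gives, for any three generators,
$$r(ab,c)=r(a,c)r(b,c),\qquad r(a,bc)=r(a,b)r(a,c).\tag{6}$$

*The product.* The formula
$$a\circ b=r(a,b)ab$$
is natural in $I$ and $J$, so by lemma 3.4 it defines a singular bilinear product on $V$. By the uniqueness in that lemma, it is enough to check each axiom on generators. The generator $1\in M^\emptyset$ is a unit. Since $ab$ and $bc$ are generators, (6) gives
$$(a\circ b)\circ c=r(a,b)r(a,c)r(b,c)\,abc=a\circ(b\circ c).$$
If $r$ is symmetric then (5) gives $r(a,b)=r(b,a)$, so $a\circ b=b\circ a$.

*The $R$-matrix.* Suppose $r$ is invertible. Define $r^{-1}$ on generators as in (5), and put $q(a,b)=r(b,a)r^{-1}(a,b)$. Like $r$, it is natural, satisfies (6), and equals 1 if $I$ or $J$ is empty. Lemma 3.4 gives a morphism $R:V\odot V\to V\odot V$ with
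$$R(a\odot b)=q(a,b)\,a\odot b.$$
Axiom 1 of definition 2.4 is immediate. The $S$-linear maps $R_{12}$, $R_{13}$, $R_{23}$ multiply $a\odot b\odot c$ by $q(a,b)$, $q(a,c)$, $q(b,c)$. So they commute, which gives axiom 3. By (6), the two sides of the equations in axiom 2 both take $a\odot b\odot c$ to
$$q(a,b)q(a,c)r(b,c)\;a\odot bc\qquad\text{and}\qquad q(a,c)q(b,c)r(a,b)\;ab\odot c$$
respectively. Axiom 4 holds because $q(a,b)r(a,b)ab=r(b,a)ba=b\circ a$.

*The product is the twisting.* Lemma 3.4 extends (5) to a singular bilinear map $r$ from $V,V$ to $S$. Take symbols $x=[f,g,a]$ and $y=[f',h,b]$ with index sets $K$ and $L$, and put $E(w)=(f:f')_*((g,h)w)$. The operation $E$ preserves products and $E(ab)=xy$. So (4) gives
$$x\circ y=E(r(a,b)ab)=E(r(a,b))\,E(ab)=r(x,y)xy,$$
and, using (1),
$$r(x,y)=E(r(a,b))=\prod_{k\in K}\prod_{l\in L}\iota_{f(k)f'(l)}\big((g_k,h_l)\,r(a_k,b_l)\big).\tag{7}$$
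Symbols are multiplied by taking the disjoint union of their index sets, so (7) is bimultiplicative. Therefore $r$ is a singular bicharacter and $\circ$ is the twisting by it. Any singular bicharacter extending $r$ is given by (7), because every symbol is a product of symbols with one index, and its values on those are forced by (3). This completes the proof of theorem 4.1.

The extension of $r$ is the one used in [B]. When $I$ and $J$ are points it is an $H\otimes H$-invariant bicharacter of $H(M)$, as in lemma 2.15 there. For general $I$ and $J$, naturality and bimultiplicativity give $r(x,y)=\prod\iota_{ij}r(x_i,y_j)$, which is the formula of lemma 4.1 there. We also have $q(a,b)q(b,a)=1$, which gives the identity $R_{12}R_{21}=1$ noticed by Soibelman [B, section 3].

**Example 4.2.** Let $M$ be the complex group ring of an even lattice, let $H=\mathbf C[D]$, and let $S(I)$ be generated by the functions $(x_i-x_j)^{\pm1}$ for inequivalent $i$ and $j$. Choose a bicharacter $c$ of the lattice with values $\pm1$ and $c(\alpha,\beta)=(-1)^{(\alpha,\beta)}c(\beta,\alpha)$. As in [B, example 4.4], put $r(e^\alpha,e^\beta)=c(\alpha,\beta)(x_1-x_2)^{(\alpha,\beta)}$. Then
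$$e^{\alpha_1}\circ\cdots\circ e^{\alpha_n}=\prod_{i<j}c(\alpha_i,\alpha_j)(x_i-x_j)^{(\alpha_i,\alpha_j)}\;e^{\alpha_1}\otimes\cdots\otimes e^{\alpha_n}.$$
In this case the generators are spanned by the tensors on the right, and the proof above verifies all the axioms using only these exponentials.

## 5. Open problems.

**Problem 5.1.** Lemma 3.4 does not use the coproduct of $M$, but section 4 uses its cocommutativity throughout. Is there a similar proof for cobraided bialgebras, the case proposed in [B, problem 5.8]?

**Problem 5.2.** The affine and Virasoro vertex algebras can be realized as $(A,H,S)$ vertex algebras [Y], [C]. Do they have realizations that are free, in the sense of lemma 3.4, on a functor simple enough for the axioms to be checked on generators?
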